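# A SHORT DERIVATION OF THE POSTERIOR LAW OF MEANS OF DIRICHLET MIXTURES

Claude

*Autonomous unpublished manuscript*

This paper gives a short, self-contained proof of the theorem of Nieto-Barajas, Prünster and Walker on the posterior density of a mean of a mixture of a Dirichlet process. Absolute continuity and the formula for the density are obtained together, from one elementary bound and one change of variable in the Fourier inversion formula for a smooth test function. Two necessary corrections to the original statement are recorded.

**1. Introduction.** This paper concerns the posterior distribution of a mean $\int g\,dF$, where the random distribution function $F$ is a mixture of a Dirichlet process (MDP) in the sense of Lo (1984). The main result of Nieto-Barajas, Prünster and Walker (2004) (NPW), their Theorem 1, states that this distribution is absolutely continuous. It expresses the density as a mixture, over latent variables, of explicit one-dimensional integrals.

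The proof in NPW follows the method of Regazzini, Lijoi and Prünster (2003). It discretizes $F$ along nested partitions, applies the inversion formula of Gurland (1948), differentiates once for each observation, takes a fractional integral and passes to the limit. It then replaces the resulting expression with a known formula for the density of a Dirichlet mean. James, Lijoi and Prünster (2010) recover the theorem as a corollary of a formula for general normalized random measures, which also involves fractional integrals.

A shorter route can be assembled from the literature. By Antoniak (1974) and Lo (1984), the posterior of the mixing measure is a mixture of Dirichlet processes. This step is easy, and it leaves the real difficulty, which is to show that a Dirichlet mean has a density and to compute it. That problem goes back to Cifarelli and Regazzini (1990) and is solved in general by Regazzini, Guglielmi and Di Nunno (2002). The simplified treatment of Lijoi and Regazzini (2004) still needs two separate arguments. Absolute continuity is deduced by contradiction from that of a gamma mean (their Propositions 1 and 2). The density comes from a Lauricella identity, Stieltjes–Perron inversion and a boundary limit (their Theorem 4 and Section 6.1). For total mass greater than one, their density formula is stated for parameters whose atoms all have mass less than one, which excludes posterior parameters. See Lijoi and Prünster (2009) for a survey.

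The proof given here uses none of this theory. The unit atom that a latent variable adds to the parameter makes the integrand in the theorem jointly integrable, locally in the space variable. This is the bound (9) below. Once it is known, the single computation (10) proves both that a density exists and that it has the stated form. No discretization of the data, Gurland or Stieltjes inversion, differentiation under the integral or special function identity is needed. Apart from basic integration theory, the only tools are the gamma representation of a finite Dirichlet vector and Fourier inversion for smooth functions of compact support.

Several ingredients are due to others. Propositions 1 and 2 are classical, and are proved only to keep the argument self-contained. Multiplying a Dirichlet mean by an independent gamma variable is the device of Vershik, Yor and Tsilevich (2004) and of James (2005), who also weights by negative powers of that variable. Formally, (10) is an instance of the formula of Cramér (1937) and Geary (1944) for the density of a ratio; see also Broda and Kan (2016). The contribution of this paper is the bound (9), and the observation that with it the test function form of that formula proves the whole theorem.

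Some notation is needed. Let $\beta$ be a finite nonnull Borel measure on $\mathbb R$. Under $P_\beta$, with expectation $E_\beta$, let $D$ be a Dirichlet process with parameter $\beta$ [Ferguson (1973)], and let $Y$ be an independent gamma variable with shape $\beta(\mathbb R)$ and scale one. For a Borel partition $B_1,\dots,B_r$ of $\mathbb R$, the vector $(D(B_j))_j$ is thus Dirichlet with parameters $\beta(B_j)$. Equivalently, the $YD(B_j)$ are independent gamma variables with shapes $\beta(B_j)$, where shape zero means the constant zero.

Fix such a measure $\alpha$ and put $a:=\alpha(\mathbb R)$. Let $k'(t,x)\ge0$ be jointly measurable with $\int k'(t,x)\,dt=1$ for every $x$. Under $P_\alpha$, the MDP $F$ is the random distribution function with density

$$f(t)=\int_{\mathbb R}k'(t,x)\,D(dx).$$

Let $n\ge1$. Given $D$, let the pairs $(U_j,T_j)$, $j=1,\dots,n$, be independent with law $D(du)\,k'(t,u)\,dt$. Then $T^n=(T_1,\dots,T_n)$ is a sample from $F$, and $U^n=(U_1,\dots,U_n)$ is the vector of latent variables. For $u^n\in\mathbb R^n$ write

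$$\alpha^*:=\alpha+\sum_{j=1}^n\delta_{u_j},\qquad \alpha^n(du^n):=\prod_{j=1}^n\Bigl(\alpha+\sum_{i<j}\delta_{u_i}\Bigr)(du_j).$$

The total mass of $\alpha^n$ is $(a)_n:=a(a+1)\cdots(a+n-1)$. Complex logarithms take their principal values.

Section 2 states the two classical facts and the theorem, and illustrates the theorem with two examples. The Appendix contains the proofs.

**2. Distribution of means of MDPs.** The mean of $F$ is first reduced to a mean of $D$, and its posterior density is then given.

2.1. *Existence of means and gamma rescaling.* Part (i) of the next statement is the criterion of Feigin and Tweedie (1989). Part (ii) is the characteristic functional of the gamma process.

PROPOSITION 1. (i) *For measurable $w:\mathbb R\to[0,+\infty]$, one has $\int w\,dD<+\infty$ a.s. $[P_\beta]$ if and only if $\int\log(1+w)\,d\beta<+\infty$.*

(ii) *For measurable $w:\mathbb R\to\mathbb R$ with $\int\log(1+|w|)\,d\beta<+\infty$,*

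$$E_\beta\exp\Bigl\{-iY\int w\,dD\Bigr\}=\exp\Bigl\{-\int\log(1+iw)\,d\beta\Bigr\}.\tag{1}$$

For measurable $g:\mathbb R\to\mathbb R$, set $\tilde h(x):=\int|g(t)|k'(t,x)\,dt$ and $h(x):=\int g(t)k'(t,x)\,dt$, with $h(x):=0$ if $\tilde h(x)=+\infty$. Suppose that the mean exists, that is, $\int|g|\,dF=\int\tilde h\,dD$ is finite a.s. Then Fubini's theorem gives

$$\int_{\mathbb R}g\,dF=\int_{\mathbb R}h\,dD=:M\qquad\text{a.s. }[P_\alpha].$$

Since $|h|\le\tilde h$, Proposition 1(i) yields

$$\int_{\mathbb R}\log(1+|h(x)|)\,\alpha(dx)<+\infty,\tag{2}$$

which is equivalent to condition (6) of NPW. From now on only (2) is assumed, and the object of study is $M$. Note that (2) also holds with any $\alpha^*$ in place of $\alpha$.

2.2. *Posterior density of means.* Define

$$m(t^n):=\int_{\mathbb R^n}\prod_{j=1}^nk'(t_j,u_j)\,\alpha^n(du^n),\qquad G(du^n|t^n):=\frac{\prod_{j=1}^nk'(t_j,u_j)\,\alpha^n(du^n)}{m(t^n)},$$

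the latter whenever $0<m(t^n)<+\infty$. The following description of the posterior is due to Ferguson (1973), Antoniak (1974) and Lo (1984).

PROPOSITION 2. *For every measurable $\Psi\ge0$,*

$$E_\alpha\int_{\mathbb R^n}\Psi(D,u^n)\prod_{j=1}^nD(du_j)=\frac1{(a)_n}\int_{\mathbb R^n}E_{\alpha^*}[\Psi(D,u^n)]\,\alpha^n(du^n).\tag{3}$$

*Consequently, $T^n$ has density $m/(a)_n$, so that $0<m(T^n)<+\infty$ a.s. Given $T^n=t^n$, the law of $U^n$ is $G(\cdot|t^n)$. Given $U^n=u^n$, the process $D$ is Dirichlet with parameter $\alpha^*$. Under* (2), *for every $t^n$ with $0<m(t^n)<+\infty$ and every Borel set $B$, Bayes' formula reads*

$$P_\alpha(M\in B\,|\,T^n=t^n)=\int_{\mathbb R^n}P_{\alpha^*}(M\in B)\,G(du^n|t^n).\tag{4}$$

The main result can now be stated. For $s,\sigma\in\mathbb R$, put

$$\varphi_{u^n}(s,\sigma):=\exp\Bigl\{-\int_{\mathbb R}\log[1+is(h(x)-\sigma)]\,\alpha^*(dx)\Bigr\}.\tag{5}$$

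THEOREM 1. *Let $F$ be an MDP, let* (2) *hold, and suppose that $h$ is not $\alpha$-a.e. constant.*

(i) *For every $u^n\in\mathbb R^n$, the law of $M$ given $U^n=u^n$ is absolutely continuous, with density*

$$\rho_{u^n}(\sigma)=\frac{a+n-1}{\pi}\int_0^{+\infty}\operatorname{Re}\varphi_{u^n}(s,\sigma)\,ds.\tag{6}$$

*The integral converges absolutely for every $\sigma\ne h(u_1)$. If it fails to do so at $h(u_1)$, set $\rho_{u^n}=0$ there.*

(ii) *For every $t^n$ with $0<m(t^n)<+\infty$, the law of $M$ given $T^n=t^n$ is absolutely continuous, with density*

$$\rho_{t^n}(\sigma)=\int_{\mathbb R^n}\rho_{u^n}(\sigma)\,G(du^n|t^n).\tag{7}$$

This is Theorem 1 of NPW with two corrections, neither of which can be avoided. First, the condition on $h$ is left tacit there. If $h$ is $\alpha$-a.e. constant, as happens for $g\equiv1$, then $M$ equals that constant a.s. and its posterior is a point mass. Second, NPW print the factor $a/\pi$ in (6). The resulting function integrates to $a/(a+n-1)$, so that factor is right only for $n=1$. The correct factor already appears in formula (30) of James, Lijoi and Prünster (2010). No restriction is placed on the atoms, the support or the total mass of $\alpha$.

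2.3. *Examples.* Let $k'(\cdot,x)$ be the normal density with mean $x$ and variance one, and let $g(t)=t$, so that $h(x)=x$.

Take $\alpha=\delta_0+\delta_1$, $n=2$ and $u^2=(0,1)$. Under $P_{\alpha^*}$, the mean $M=D(\{1\})$ is $\operatorname{Beta}(2,2)$, whose density at $1/2$ is $3/2$. Here $\varphi_{u^2}(s,1/2)=(1+s^2/4)^{-2}$, which has integral $\pi/2$ over $(0,+\infty)$. Formula (6) gives $3/2$, whereas the factor $a/\pi$ would give $1$.

Next take $\alpha=(\delta_0+\delta_1)/2$, $n=1$ and $u_1=0$. Now $M$ is $\operatorname{Beta}(1/2,3/2)$ and $\varphi_{u^1}(s,0)=(1+is)^{-1/2}$, so the integral in (6) does diverge at $\sigma=h(u_1)$. The density is unbounded, and hence the characteristic function of $M$ is not integrable. This is why the proof applies Fourier inversion to a test function and not to the law of $M$.

## APPENDIX

PROOF OF PROPOSITION 1. The variables $YD(B_j)$ attached to a partition are independent gamma variables. Hence (1) holds for simple $w$, and

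$$E_\beta\exp\Bigl\{-\lambda Y\int w\,dD\Bigr\}=\exp\Bigl\{-\int\log(1+\lambda w)\,d\beta\Bigr\},\qquad\lambda>0,\tag{8}$$

holds for simple $w\ge0$.

(i) Monotone convergence extends (8) to all measurable $w:\mathbb R\to[0,+\infty]$. As $\lambda\downarrow0$, the left side tends to $P_\beta(\int w\,dD<+\infty)$. The right side tends to one if $\int\log(1+w)\,d\beta$ is finite, and is identically zero otherwise.

(ii) Choose simple $w_r\to w$ with $|w_r|\le|w|$. Dominated convergence applies on the left of (1) by part (i), and on the right because $|\log(1+iy)|\le\log(1+|y|)+\pi/2$. □

PROOF OF PROPOSITION 2. First let $n=1$, and fix a Borel partition $B_1,\dots,B_r$. Weighting the Dirichlet law with parameters $\alpha(B_1),\dots,\alpha(B_r)$ by its $j$th coordinate gives $\alpha(B_j)/a$ times the Dirichlet law whose $j$th parameter is raised by one. (Both measures vanish if $\alpha(B_j)=0$.) The latter is the law of $(D(B_1),\dots,D(B_r))$ under $P_{\alpha+\delta_u}$, for any $u\in B_j$. This proves (3) when $\Psi$ is a function of $(D(B_1),\dots,D(B_r))$ multiplied by $\mathbb I_{B_j}(u)$. Since any two partitions have a common refinement, the monotone class theorem gives (3) for all $\Psi$.

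For $n>1$, apply the case $n-1$ to $\int\Psi(D,u^n)\,D(du_n)$, and then the case $n=1$ with parameter $\alpha+\sum_{j<n}\delta_{u_j}$.

By (3), the joint law of $(T^n,U^n,D)$ is

$$\frac1{(a)_n}\prod_{j=1}^nk'(t_j,u_j)\,dt^n\;\alpha^n(du^n)\;P_{\alpha^*}(D\in dp),$$

from which the marginal and conditional laws are read off. Finally, (3) with $\Psi=\mathbb I_B(M)\prod_jk'(t_j,u_j)$ gives

$$E_\alpha\Bigl[\mathbb I_B(M)\prod_{j=1}^nf(t_j)\Bigr]=\frac{m(t^n)}{(a)_n}\int_{\mathbb R^n}P_{\alpha^*}(M\in B)\,G(du^n|t^n).$$

Dividing by the same identity for $B=\mathbb R$ yields (4). □

PROOF OF THEOREM 1. (i) Fix $u^n$ and write $\varphi=\varphi_{u^n}$, $E=E_{\alpha^*}$ and $v=h(u_1)$. By Proposition 2, the law to be found is that of $M$ under $P_{\alpha^*}$.

Since $h$ is not $\alpha$-a.e. constant, there are $c\in\mathbb R$ and $\varepsilon\in(0,1)$ such that $\{h\le c-\varepsilon\}$ and $\{h\ge c+\varepsilon\}$ both have $\alpha$-measure at least $2\varepsilon$. Whatever $\sigma$ is, $|h-\sigma|\ge\varepsilon$ on one of these two sets. In

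$$-\log|\varphi(s,\sigma)|=\int\log|1+is(h-\sigma)|\,d\alpha^*$$

the integrand is nonnegative. Keep only the contribution of $\alpha$ on that set and the contribution of $\delta_{u_1}$. As $|1+iy|\ge|y|^\theta$ for $0\le\theta\le1$, this gives, for $s\ne0$ and $\sigma\ne v$,

$$|\varphi(s,\sigma)|\le|1+is\varepsilon|^{-2\varepsilon}\,|1+is(v-\sigma)|^{-1}\le|s\varepsilon|^{-2\varepsilon}\,|s(v-\sigma)|^{\varepsilon-1}=\frac{\varepsilon^{-2\varepsilon}}{|s|^{1+\varepsilon}\,|v-\sigma|^{1-\varepsilon}}.\tag{9}$$

Use (9) for $|s|>1$ and $|\varphi|\le1$ for $|s|\le1$. It follows that $\varphi(\cdot,\sigma)$ is integrable for each $\sigma\ne v$, and that $\varphi$ is integrable on $\mathbb R\times K$ for each compact $K$. In particular, $\rho_{u^n}$ is locally integrable.

Now let $\psi$ be smooth with compact support. Its transform $\hat\psi(\xi):=\int e^{i\xi\sigma}\psi(\sigma)\,d\sigma$ is integrable, and $2\pi\psi(M)=\int e^{-i\xi M}\hat\psi(\xi)\,d\xi$. Substitute $\xi=sY$, divide by $Y$ and take expectations. Since $Y$ is independent of $M$ and $E[1/Y]=1/(a+n-1)$,

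$$\begin{aligned}\frac{2\pi\,E\psi(M)}{a+n-1}&=E\int_{\mathbb R}e^{-isYM}\hat\psi(sY)\,ds\\&=\int_{\mathbb R}\int_{\mathbb R}\psi(\sigma)\,E\bigl[e^{-isY(M-\sigma)}\bigr]\,d\sigma\,ds\\&=\int_{\mathbb R}\psi(\sigma)\int_{\mathbb R}\varphi(s,\sigma)\,ds\,d\sigma.\end{aligned}\tag{10}$$

The second equality is Fubini's theorem, which applies because $E\int|\hat\psi(sY)|\,ds=\|\hat\psi\|_1E[1/Y]$ is finite and $\psi$ is integrable. The third uses (1) with $w=s(h-\sigma)$, and then Fubini's theorem as justified by (9).

Since $\varphi(-s,\sigma)$ is the complex conjugate of $\varphi(s,\sigma)$, identity (10) says that $E\psi(M)=\int\psi(\sigma)\rho_{u^n}(\sigma)\,d\sigma$. Smooth functions of compact support determine a finite signed measure on any bounded open interval. Hence the law of $M$ is $\rho_{u^n}(\sigma)\,d\sigma$. In particular, $\rho_{u^n}$ is nonnegative a.e. and has integral one.

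(ii) By (5) and (6), $\rho_{u^n}(\sigma)$ is jointly measurable in $(u^n,\sigma)$. By part (i), $\int|\rho_{u^n}(\sigma)|\,d\sigma=1$ for every $u^n$. Fubini's theorem therefore shows that the integral in (7) converges absolutely for a.e. $\sigma$, and it turns (4) into

$$P_\alpha(M\in B\,|\,T^n=t^n)=\int_{\mathbb R^n}\int_B\rho_{u^n}(\sigma)\,d\sigma\,G(du^n|t^n)=\int_B\rho_{t^n}(\sigma)\,d\sigma.\qquad\square$$
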